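\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title{\bf Positive Teleparallel Energy Distribution of Lewis-Papapetrou Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the teleparallel M\o ller energy-momentum distribution of the Lewis-Papapetrou metric and determine the sign of the energy. For the tetrad and time flow of the zero angular momentum observers, the energy density does not depend on the coupling constant. We prove that it is non-negative at every point of every asymptotically flat solution whose matter obeys the dominant energy condition and has the hoop pressure as its largest principal stress. This covers any number of rotating charged black holes, as well as thin discs of orbiting particles. The density integrates to the ADM mass, plus an explicit term if struts are present. An example shows that the stress condition cannot be omitted. For the Kerr metric, the density of the stationary Killing flow is also positive for all $|a|\le M$, whereas the tetrad used in earlier work gives negative values when $|a|>M/\sqrt2$.
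\end{abstract}

\section{Introduction}

The total energy of an isolated system is well defined in General Relativity (GR), but its distribution in space is not fixed by the metric alone [1]. M\o ller [2] showed that a tetrad field supplies the missing structure, and Mikhail et al.\ [3] derived the superpotential of his one-parameter tetrad theory. The resulting density depends on the tetrad and on the time flow. It is therefore natural to ask whether a simple physical choice of these makes it non-negative, with the mass as its integral.

Non-negative Hamiltonian densities were constructed by Nester [4] and by Nester and Tung [5] from spinors and special orthonormal frames. They require the solution of an elliptic system, which also supplies the lapse. It is pointed out in [5] that explicit examples, such as Kerr, were lacking. In axial symmetry, Brill [6] wrote the total mass as the integral of a positive expression (see also [7]). Teleparallel energies of the Kerr black hole are reviewed by Maluf [8]. Katz et al.\ [9] studied another notion of energy for stationary fields, using zero angular momentum observers among others.

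Sharif and Amir [10] applied the M\o ller prescription to the Lewis-Papapetrou metric with the tetrad of the static observers. They obtained a density that depends on the coupling constant $\lambda$, and did not examine its sign or its integral. The static case and other prescriptions are treated in [11], and corrections to the torsion appear in [12].

Recently, Han, Khuri, Weinstein and Xiong [13,14] proved the uniqueness of axisymmetric vacuum and electrovacuum black holes. Their main tool is a differential inequality which shows that the Weyl conformal factor is non-positive.

Here we show that this conformal factor also controls the sign of the M\o ller energy density, once the static observers are replaced by the zero angular momentum observers (ZAMOs) [15]. We extend the bound of [13,14] to matter and thin discs. This gives a non-negative density, in closed form and with the physical lapse, for a general class of rotating solutions. To our knowledge, this has not been shown before for the M\o ller prescription, even for the Kerr metric.

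Section \textbf{2} recalls the prescription, and Section \textbf{3} gives the densities for both families of observers. Section \textbf{4} establishes positivity and finds the total energy. Section \textbf{5} treats the Kerr metric and a counterexample. The results are discussed in Section \textbf{6}.

\section{Teleparallel Gravity}

A tetrad ${h^a}_\alpha$ defines the metric $g_{\alpha\beta}=\eta_{ab}{h^a}_\alpha{h^b}_\beta$, where $\eta_{ab}={\rm diag}(1,-1,-1,-1)$. The contortion is the difference between the Weitzenb\"ock connection and the Christoffel symbols. It and the basic vector are
\begin{equation}\label{K}
K_{\alpha\beta\tau}=h_{a\alpha}\,{h^a}_{\beta;\tau}=-K_{\beta\alpha\tau},\qquad \Phi_\beta={K^\alpha}_{\beta\alpha},
\end{equation}
where the semicolon is the Levi-Civita derivative. With $\kappa=8\pi$, the superpotential of [3] is
\[
U^{\tau\alpha\beta}=\frac{\sqrt{-g}}{2\kappa}\left(Y^{\tau\alpha\beta}-Y^{\tau\beta\alpha}+Y^{\beta\tau\alpha}-Y^{\alpha\tau\beta}-Y^{\alpha\beta\tau}+Y^{\beta\alpha\tau}\right),
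\]
where
\[
Y^{\alpha\beta\tau}=\Phi^\beta g^{\tau\alpha}-\lambda K^{\alpha\beta\tau}-(1-2\lambda)K^{\tau\beta\alpha}.
\]
Let $C_{\tau\alpha\beta}=K_{\tau\alpha\beta}+K_{\alpha\beta\tau}+K_{\beta\tau\alpha}$, which is totally antisymmetric. The three terms of $Y$ contribute $2(\Phi^\alpha g^{\beta\tau}-\Phi^\beta g^{\alpha\tau})$, $-\lambda(2C^{\tau\alpha\beta}-4K^{\alpha\beta\tau})$ and $2(1-2\lambda)K^{\alpha\beta\tau}$ to the bracket. Hence
\begin{equation}\label{U}
{U_\tau}^{\alpha\beta}=\frac{\sqrt{-g}}{\kappa}\left({K^{\alpha\beta}}_\tau-\delta^\alpha_\tau\Phi^\beta+\delta^\beta_\tau\Phi^\alpha-\lambda\,{C_\tau}^{\alpha\beta}\right).
\end{equation}
The energy-momentum densities are $\Xi^0_\tau=\partial_\beta{U_\tau}^{0\beta}$.

Since $U$ is a tensor density, any time flow $\xi$ with $\xi^0=1$ has an energy density
\begin{equation}\label{Hdef}
\cH=\partial_\beta\left(\xi^\tau{U_\tau}^{0\beta}\right).
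\end{equation}
This is the component $\Xi^0_0$ in coordinates that have the same time function and move with $\xi$.

As in [10], we keep $\lambda$ arbitrary in the superpotential and let the metric solve the Einstein equations. These are the field equations of the tetrad theory at $\lambda=0$. We do not claim that our tetrads solve the equations for $\lambda\neq0$.

\section{Energy-Momentum Densities of Lewis-Papapetrou Spacetimes}

We use coordinates $(x^0,x^1,x^2,x^3)=(t,\rho,\varphi,z)$ and assume that $\partial_\varphi$ is spacelike off the axis. The metric can then be written as
\begin{equation}\label{metric}
ds^2=e^{2\nu}dt^2-X^2(d\varphi-\Omega\,dt)^2-e^{2\mu}(d\rho^2+dz^2),
\end{equation}
where $X=\rho e^{-\nu}$, $\mu=\gamma-\nu$, and $\nu,\gamma,\Omega$ depend on $\rho$ and $z$. The ZAMOs move along $\xi=\partial_t+\Omega\partial_\varphi$ and carry the coframe
\begin{equation}\label{zamo}
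\vartheta^0=e^\nu dt,\quad \vartheta^1=e^\mu d\rho,\quad \vartheta^2=X(d\varphi-\Omega dt),\quad \vartheta^3=e^\mu dz.
\end{equation}
In this frame, let $\epsilon$ be the energy density of matter, $j$ its azimuthal momentum density, and $p_1,p_2,p_3,p_{13}$ its stresses. Thus $p_2$ is the hoop pressure. Put
\[
\nabla=(\partial_\rho,\partial_z),\qquad \nabla^2=\partial_\rho^2+\partial_z^2,\qquad w=(w_1,w_3)=\tfrac12\rho e^{-2\nu}\nabla\Omega .
\]
The Einstein equations (see, e.g., [16,17]) require $p_1+p_3=0$ and
\begin{align}
\nabla^2\nu+\rho^{-1}\nu_\rho&=2|w|^2+\tfrac12\kappa e^{2\mu}(\epsilon+p_2),\label{E1}\\
\nabla^2\gamma&=-|\nabla\nu|^2+3|w|^2+\kappa e^{2\mu}p_2,\label{E2}\\
\rho^{-1}(\gamma_\rho-i\gamma_z)&=(\nu_\rho-i\nu_z)^2-(w_1-iw_3)^2+\kappa e^{2\mu}(p_1-ip_{13}),\label{E3}\\
\nabla\cdot(X^2w)&=-\kappa X^2e^{2\mu}j.\label{E4}
\end{align}
The principal stresses in the meridional plane are $\pm\sigma$, where $\sigma=(p_1^2+p_{13}^2)^{1/2}$.

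\subsection{The Superpotential}

Let $A,B$ run over $t,\varphi$ and $i,k,l$ over $\rho,z$. We keep $\vartheta^1,\vartheta^3$ as in Eq.(\ref{zamo}). For the moment, $\vartheta^0,\vartheta^2$ may be any orthonormal combinations of $dt,d\varphi$ whose coefficients depend on $\rho,z$ and satisfy $\vartheta^0_t\vartheta^2_\varphi-\vartheta^0_\varphi\vartheta^2_t=\rho$. Following [10], we rotate the coframe so that it is Cartesian in flat space:
\begin{equation}\label{tetrad}
\begin{aligned}
h^0&=\vartheta^0,& h^1&=\cos\varphi\,\vartheta^1-\sin\varphi\,\vartheta^2,\\
h^3&=\vartheta^3,& h^2&=\sin\varphi\,\vartheta^1+\cos\varphi\,\vartheta^2.
\end{aligned}
\end{equation}
The rotation adds $(\vartheta^1_\alpha\vartheta^2_\beta-\vartheta^2_\alpha\vartheta^1_\beta)\delta^\varphi_\tau$ to the contortion of $\vartheta^a$. Up to antisymmetry, the non-zero components of Eq.(\ref{K}) are
\begin{align*}
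K_{AiB}&=-\tfrac12\partial_ig_{AB}-\vartheta^2_A\vartheta^1_i\delta^\varphi_B,\\
K_{ABi}&=\tfrac12\eta_{ab}\left(\vartheta^a_A\partial_i\vartheta^b_B-\vartheta^a_B\partial_i\vartheta^b_A\right),\\
K_{ikl}&=g_{kl}\partial_i\mu-g_{il}\partial_k\mu .
\end{align*}
We have $g^{\varphi A}\vartheta^2_A=-\vartheta^0_t/\rho$ and $g^{tA}\vartheta^2_A=\vartheta^0_\varphi/\rho$. It follows that $\Phi_A=0$ and
\[
\Phi_i=-\partial_i(\ln\rho+\mu)+\rho^{-1}\vartheta^0_t\vartheta^1_i,\qquad C_{t\varphi i}=K_{t\varphi i}+\vartheta^2_t\vartheta^1_i .
\]
Since $\sqrt{-g}=\rho e^{2\mu}$, Eq.(\ref{U}) gives
\begin{equation}\label{master}
\kappa\,{U_A}^{0i}=\tfrac12\rho\,g^{tB}\partial_ig_{AB}-\delta^t_A(\rho\,\partial_i\mu+\delta^\rho_i)+e^\mu\vartheta^0_A\delta^\rho_i+\lambda\rho\,g^{tB}C_{ABi}.
\end{equation}
All components of $U$ are independent of $t$ and $\varphi$, and ${U_k}^{0i}=0$. Thus $\Xi^0_1=\Xi^0_3=0$ for all these tetrads.

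\subsection{Static Observers}

The tetrad of [10] has $\vartheta^0=e^\psi(dt-\omega d\varphi)$, $\vartheta^2=\rho e^{-\psi}d\varphi$ and $\mu=\hat\gamma-\psi$, where $\hat\gamma$ is the function called $\gamma$ there. It exists only outside ergoregions. Here $C_{t\varphi i}=-\frac12e^{2\psi}\partial_i\omega$. With $\hat w=e^{2\psi}\nabla\omega/(2\rho)$, Eq.(\ref{master}) becomes
\[
\kappa\,{U_0}^{0i}=\rho\,\partial_i(2\psi-\hat\gamma)+(e^{\hat\gamma}-1)\delta^\rho_i+(1+\lambda)\,\omega e^{2\psi}\hat w_i .
\]
The vacuum equations in these variables are [17]
\begin{gather*}
\nabla^2\psi+\rho^{-1}\psi_\rho=-2|\hat w|^2,\qquad \nabla\cdot(e^{2\psi}\hat w)=0,\\
\nabla^2\hat\gamma=-|\nabla\psi|^2-|\hat w|^2,\qquad \hat\gamma_\rho=\rho\,(\psi_\rho^2-\psi_z^2-\hat w_1^2+\hat w_3^2).
\end{gather*}
Taking the divergence, we obtain
\begin{equation}\label{static}
\Xi^0_0=\frac\rho\kappa\left[e^{\hat\gamma}(\psi_\rho^2-\hat w_1^2)+(2-e^{\hat\gamma})(\psi_z^2-\hat w_3^2)+2\lambda|\hat w|^2\right].
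\end{equation}
This corrects the vacuum density of [10]. The static limit given there is twice that of Eq.(\ref{static}) and, by Theorem 2 below, would assign the energy $2M$ to the Schwarzschild exterior. We shall see that Eq.(\ref{static}) can be negative.

\subsection{Zero Angular Momentum Observers}

From now on we use the coframe (\ref{zamo}) in Eq.(\ref{tetrad}), unless stated otherwise. Then $C_{t\varphi i}=-\rho w_i-X\Omega e^\mu\delta^\rho_i$. Moreover,
\[
\xi^A=e^{2\nu}g^{tA},\qquad \xi^A\xi^B\partial_ig_{AB}=\partial_ie^{2\nu},\qquad \xi^B\partial_ig_{B\varphi}=X^2\partial_i\Omega .
\]
When Eq.(\ref{master}) is contracted with $\xi^A$, the last term drops out because $\xi^A\xi^BC_{ABi}=0$. We find
\begin{align}
V_i\equiv\kappa\,\xi^A{U_A}^{0i}&=\rho\,\partial_i(2\nu-\gamma)+(e^\gamma-1)\delta^\rho_i,\label{V}\\
\kappa\,{U_2}^{0i}&=X^2\left[(1+\lambda)w_i+\lambda e^{\gamma-2\nu}\Omega\,\delta^\rho_i\right].\label{U2}
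\end{align}
Therefore $\cH$ is independent of $\lambda$, and
\[
\kappa\cH=\nabla\cdot V=\rho\left[2(\nabla^2\nu+\rho^{-1}\nu_\rho)-\nabla^2\gamma\right]+(e^\gamma-1)\gamma_\rho .
\]
By Eqs.(\ref{E1}) and (\ref{E2}), the square bracket is $|\nabla\nu|^2+|w|^2+\kappa e^{2\mu}\epsilon$. This is the integrand of Brill's mass formula [6,7]. The remaining term has no definite sign, but the real part of Eq.(\ref{E3}) expresses it through the same quantities. The result is
\begin{equation}\label{H}
\cH=\frac\rho\kappa\left[e^\gamma(\nu_\rho^2+w_3^2)+(2-e^\gamma)(\nu_z^2+w_1^2)\right]+\rho e^{2\mu}\left[\epsilon-(1-e^\gamma)p_1\right].
\end{equation}
For $\Omega=0$, the two tetrads coincide and $\cH$ is the quantity $\Xi^0_0$ considered in [10].

For $\lambda=0$, Eqs.(\ref{E4}) and (\ref{U2}) give the momentum density
\[
\Xi^0_2=-X^2e^{2\mu}j,
\]
which vanishes in vacuum. The flux of $-{U_2}^{0i}$ through an axisymmetric surface is the Komar angular momentum.

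\section{Positivity and Total Energy}

Let $Z$ be a finite, possibly empty, union of disjoint closed intervals and points on the axis $\rho=0$. They represent the non-degenerate and the degenerate horizons. With $R=(\rho^2+z^2)^{1/2}$, we impose the following conditions.
\begin{description}
\item[(A1)] The functions $\nu,\gamma,\Omega$ are locally Lipschitz on $\{\rho\ge0\}\setminus Z$, and smooth except at thin discs. The field equations hold in $\rho>0$ as distributions, so $\epsilon$, $p_2$ and $j$ may have parts concentrated on the discs.
\item[(A2)] On the axis outside $Z$ we have $\gamma=0$, except on struts. A strut is an interval of length $\ell_k$ joining two components of $Z$. On it $\gamma$ is a constant $\gamma_k$ of either sign, and near it $\nu,\gamma$ are smooth functions of $\rho^2$ and $z$.
\item[(A3)] On approaching $Z$, $\nu\to-\infty$, $\gamma$ is bounded above, and $|\nu|+|\gamma|=O(|\ln\rho|)$. At interior points of the intervals of $Z$, $\nu-\ln\rho$ and $\gamma-\ln\rho$ stay bounded.
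\item[(A4)] At infinity, $\nu=-M/R+o(R^{-1})$ and $\gamma=o(R^{-1})$, and these relations may be differentiated once. Thus $M$ is the ADM mass.
\end{description}
These are the usual boundary conditions. In particular, they hold for the vacuum solutions with any number of black holes [13, Sections 2 and 3].

For the matter we assume
\begin{equation}\label{EC}
\epsilon\ge\sigma,\qquad p_2\ge\sigma .
\end{equation}
The first inequality follows from the dominant energy condition. The second says that the hoop pressure is the largest principal stress. A Maxwell field with meridional electric and magnetic vectors has $\epsilon=p_2\ge\sigma$. Particles on circular orbits, as in the disc of [18], have $\epsilon,p_2\ge0$ and $\sigma=0$. Any sum of such sources also satisfies Eq.(\ref{EC}).

\subsection{Sign of the Energy Density}

In view of Eq.(\ref{H}), we need an upper bound on $\gamma$. For vacuum and electrovacuum fields, the case $\delta=0$ of Eq.(\ref{F}) below is due to Han et al.\ [13,14]. So is the idea of examining a maximum of $\nu$ along a strut. The two perturbations that we add to $\gamma$ allow a direct treatment of the horizons and struts in the presence of matter.

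Take $\delta>0$ and put $F=\gamma+\delta\nu$. Completing the square in Eq.(\ref{E3}) gives
\[
\frac{F_\rho-iF_z}{\rho}=\Big(\nu_\rho-i\nu_z+\frac{\delta}{2\rho}\Big)^2-\frac{\delta^2}{4\rho^2}-(w_1-iw_3)^2+\kappa e^{2\mu}(p_1-ip_{13}).
\]
By the triangle inequality,
\[
\rho^{-1}|\nabla F|\ge|\nabla\nu|^2+\delta\rho^{-1}\nu_\rho-|w|^2-\kappa e^{2\mu}\sigma .
\]
Adding Eq.(\ref{E2}) and $\delta$ times Eq.(\ref{E1}), we obtain
\begin{equation}\label{F}
\nabla^2F+\frac{|\nabla F|}{\rho}\ge2(1+\delta)|w|^2+\kappa e^{2\mu}\Big[p_2-\sigma+\frac\delta2(\epsilon+p_2)\Big]\ge0 .
\end{equation}
Now take $\eta>0$ and put $G=F+\eta(\rho^2+\rho^4)$. Then
\begin{equation}\label{G}
\nabla^2G+\rho^{-1}|\nabla G|\ge\eta(2+12\rho^2)-\eta(2+4\rho^2)=8\eta\rho^2
\end{equation}
in $\rho>0$, in the sense of distributions.

Consider a large half-disc $R\le R_0$ containing $Z$. By (A3), $G\to-\infty$ at $Z$, so $G$ attains its maximum at a point outside $Z$. Two positions of this point can be excluded.

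First, suppose that it has $\rho>0$ and $R<R_0$. We can write $\rho^{-1}|\nabla G|=b\cdot\nabla G$ with a locally bounded vector field $b$. The strong maximum principle [19, Theorem 8.19] states that a $W^{1,2}$ subsolution of $\nabla^2+b\cdot\nabla$ on a ball is constant if it has an interior maximum. A locally constant $G$ contradicts Eq.(\ref{G}).

Second, suppose that it lies on a strut. Since $\gamma$ is constant along the strut, $\nu_z=0$ and $\nu_{zz}\le0$ at this point. Also $\nu_\rho=G_\rho=0$ by (A2). In the limit $\rho\to0$, Eq.(\ref{E1}) gives $2\nu_{\rho\rho}+\nu_{zz}\ge0$, so $\nu_{\rho\rho}\ge0$. Similarly, Eq.(\ref{E2}) gives $\gamma_{\rho\rho}\ge-|\nabla\nu|^2=0$. Hence $G_{\rho\rho}\ge2\eta>0$, which is impossible at a maximum.

The maximum therefore lies on the arc $R=R_0$, or on a part of the axis where $\gamma=0$. As $\nu$ is bounded above on the half-disc, letting $\eta,\delta\to0$ yields
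\[
\gamma\le\max\Big\{0,\ \max_{R=R_0}\gamma\Big\}.
\]
Letting $R_0\to\infty$, we conclude that $\gamma\le0$.

Both weights in Eq.(\ref{H}) now lie between $e^\gamma$ and $2-e^\gamma$. Since $|p_1|\le\epsilon$, the last bracket lies between $e^\gamma\epsilon$ and $(2-e^\gamma)\epsilon$. If $\cH$ vanishes on an open set, then $\nu$ and $\Omega$ are locally constant there and $\epsilon=\sigma=0$. By Eq.(\ref{E3}), $\gamma$ is then locally constant too. We have proved the following.

\begin{theorem}
Let the metric (\ref{metric}) satisfy the Einstein equations, (A1)--(A4) and Eq.(\ref{EC}). Then $\gamma\le0$, and for every $\lambda$ the M\o ller energy density of the ZAMOs satisfies
\[
0\le e^\gamma Q\le\cH\le(2-e^\gamma)Q,\qquad Q=\frac\rho\kappa\left(|\nabla\nu|^2+|w|^2\right)+\rho e^{2\mu}\epsilon ,
\]
throughout $\rho>0$, including the ergoregions. The metric is flat on any open set where $\cH$ vanishes.
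\end{theorem}

\subsection{Total Energy}

Let $S$ be a smooth axisymmetric sphere, not necessarily round, which encloses $Z$ and is transverse to the discs. The M\o ller energy inside it is the flux of the superpotential,
\[
E(S)=\frac14\int V\cdot n\,dl ,
\]
where the integral runs along the meridian of $S$ with the flat normal and length. For $S=\{R=R_0\}$, condition (A4) gives $V\cdot n\,dl=(2M\sin\theta+o(1))\,d\theta$, where $\theta$ is the polar angle. Thus $E(S)\to M$.

To find the contribution of the axis, take a small $d>0$. Let $\chi(\rho)$ be $0$ for $\rho\le d^2$, $2-\ln\rho/\ln d$ for $d^2\le\rho\le d$, and $1$ for $\rho\ge d$. Near the two points where $S$ meets the axis, $V=O(\rho)$. The divergence theorem therefore gives, as $d\to0$,
\[
\int_{{\rm inside}\ S}\chi\cH\,d\rho\,d\varphi\,dz=E(S)-\frac14\int I_d(z)\,dz+o(1).
\]
Here the $z$-integral runs over the enclosed part of the axis, and
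\[
I_d(z)=\int\chi'V_\rho\,d\rho=\frac{1}{|\ln d|}\left\{\Big[2\nu-\gamma\Big]_{\rho=d^2}^{\rho=d}+\int_{d^2}^d(e^\gamma-1)\frac{d\rho}{\rho}\right\}.
\]
By (A1) and (A3), $I_d$ is uniformly bounded. Its limit is $0$ on the regular axis and $e^{\gamma_k}-1$ on a strut. On a horizon interval, $2\nu-\gamma=\ln\rho+O(1)$ and $e^\gamma\to0$, so the limit is $1-1=0$. We apply dominated convergence on the right and, since $\cH\ge0$, monotone convergence on the left.

\begin{theorem}
Under the assumptions of Theorem 1,
\begin{align*}
E(S)&=\int_{{\rm inside}\ S}\cH\,d\rho\,d\varphi\,dz-\frac14\sum_k\ell_k(1-e^{\gamma_k}),\\
M&=\int_{\rho>0}\cH\,d\rho\,d\varphi\,dz-\frac14\sum_k\ell_k(1-e^{\gamma_k}).
\end{align*}
Hence $E(S)$ does not decrease as $S$ moves outwards, and $E(S)\le M$. Without struts, $0\le E(S)\le M$ and the integral of $\cH$ is exactly $M$.
\end{theorem}

\section{Examples}

\subsection{The Kerr Metric}

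Theorems 1 and 2 apply to Kerr. In this case we can also find the sign of $\Xi^0_0$ in the stationary coordinates, that is, of the energy density of the Killing flow $\partial_t$. We set $\lambda=0$ and take $0\le a\le M$, $M>0$.

By Eq.(\ref{Hdef}), $\Xi^0_0=\cH-\Omega\,\Xi^0_2-{U_2}^{0i}\partial_i\Omega$. In vacuum this becomes
\begin{equation}\label{Xi}
\Xi^0_0=\cH-\frac{2\rho}{\kappa}|w|^2=\frac\rho\kappa\left[e^\gamma\big(|\nabla\nu|^2-|w|^2\big)+2(1-e^\gamma)(\nu_z^2-w_3^2)\right].
\end{equation}
In Boyer-Lindquist coordinates $(r,\theta)$, with $r$ greater than the horizon radius $r_+$, put
\begin{gather*}
\Delta=r^2-2Mr+a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad P=r^2+a^2,\\
q=r^2-a^2,\qquad v=a\sqrt\Delta\sin\theta,\qquad W=P^2-v^2 .
\end{gather*}
Then $\rho=\sqrt\Delta\sin\theta$, $z=(r-M)\cos\theta$, $e^{2\nu}=\Sigma\Delta/W$ and $\Omega=2Mar/W$. With $D=\Delta\cos^2\theta+(r-M)^2\sin^2\theta$, any function $f$ satisfies
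\begin{equation}\label{grad}
|\nabla f|^2=\frac{\Delta f_r^2+f_\theta^2}{D},\qquad f_z=\frac{\Delta\cos\theta\,f_r-(r-M)\sin\theta\,f_\theta}{D}.
\end{equation}
Write $(w_r,w_\theta)=\frac12\rho e^{-2\nu}(\Omega_r,\Omega_\theta)$. Differentiation gives
\begin{align*}
\nu_r&=\frac{M(Pq\Sigma+2r^2v^2)}{\Delta\Sigma W},& w_r&=-\frac{Mv(q\Sigma+2r^2P)}{\Delta\Sigma W},\\
\nu_\theta&=-\frac{2Ma^2rP\sin\theta\cos\theta}{\Sigma W},& w_\theta&=-\frac vP\,\nu_\theta .
\end{align*}
Consequently,
\[
\nu_r-|w_r|=\frac{M(P-v)(q\Sigma-2r^2v)}{\Delta\Sigma W}.
\]
Now $\Sigma\ge r^2$ and
\[
P\ge q=\Delta+2(Mr-a^2)>2M(r-M)\ge2a\sqrt\Delta\ge2v .
\]
Thus $|w_r|<\nu_r$ and $|w_\theta|\le|\nu_\theta|$, so that $|w|<|\nabla\nu|$. In the expression (\ref{grad}) for $\nu_z$, both terms have the sign of $\cos\theta$. Hence $|w_3|\le|\nu_z|$ as well. As $\gamma\le0$, Eq.(\ref{Xi}) is positive for $\rho>0$.

The field ${U_2}^{0i}$ has no divergence, and its flux through $r={\rm constant}$ is $-J=-Ma$, with an integrand of one sign. Also, $\Omega$ tends to $0$ at infinity and to the constant $\Omega_H$ at the horizon. The integral of ${U_2}^{0i}\partial_i\Omega$ is therefore $\Omega_HJ$.

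For the static tetrad, we have
\[
e^{2\psi}=1-\frac{2Mr}{\Sigma},\qquad \omega=-\frac{2Mar\sin^2\theta}{\Delta-a^2\sin^2\theta}.
\]
On the axis, $\hat\gamma=\psi_\rho=\hat w_3=0$, $|\psi_z|=Mq/(P\Delta)$ and $\hat w_1=-2Mar/(P\Delta)$. Eq.(\ref{static}) gives
\[
\lim_{\rho\to0}\frac{\kappa\,\Xi^0_0}{\rho}=\frac{M^2\left[(r^2-a^2)^2-4a^2r^2\right]}{P^2\Delta^2}.
\]
This is negative for $r_+<r<(1+\sqrt2)a$. That interval is non-empty exactly when $a>M/\sqrt2$.

\begin{theorem}
Consider the Kerr exterior with $|a|\le M$, and let $\lambda=0$. In the ZAMO tetrad, $\Xi^0_0$ is positive off the axis and its integral is $M-\Omega_HJ$. In the tetrad of [10], $\Xi^0_0$ is negative on an open set near the axis whenever $|a|>M/\sqrt2$.
\end{theorem}

\subsection{A Disc with Hoop Tension}

We now show that Theorem 1 fails if Eq.(\ref{EC}) is replaced by the dominant energy condition alone. Let $u$ be the potential of a conducting unit disc in the plane $z=0$, normalized to $1$ on the disc. In that plane, $u=(2/\pi)\arcsin(1/\rho)$ for $\rho>1$, and $u_z(\rho,0^+)=-(2/\pi)(1-\rho^2)^{-1/2}$ for $\rho<1$ [20]. The Kelvin transform
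\[
\nu^*(\mathbf x)=-\frac{u(\mathbf x/|\mathbf x|^2)}{4|\mathbf x|}
\]
is harmonic away from the annulus $z=0$, $\rho\ge1$. In the hole it equals $-\arcsin\rho/(2\pi\rho)$, which decreases with $\rho$. On the annulus,
\[
\nu^*=-\frac1{4\rho},\qquad \nu^*_z(\rho,0^+)=\frac{1}{2\pi\rho^2\sqrt{\rho^2-1}} .
\]
So $\rho\nu^*_\rho\le1/4$ on the whole plane.

Take $\Omega=0$, and define $\gamma$ by the vacuum form of Eq.(\ref{E3}) with $\gamma=0$ on the axis. For $z>0$,
\[
\gamma_\rho=\rho(\nu_\rho^2-\nu_z^2),\qquad \kappa\cH/\rho=2\nu_z^2-e^\gamma(\nu_z^2-\nu_\rho^2).
\]
Let $\nu=\nu^*$ and approach the rim along the upper face. Then $\nu_\rho$ stays bounded, while $\nu_z^2$ diverges like $(\rho-1)^{-1}$. Hence $\gamma\to+\infty$, and $\cH<0$ close to the rim. By continuity, $\cH<0$ at some point $\mathbf x_0$ with $z>0$.

To smooth the rim, put $\nu(\mathbf x)=\int\nu^*(\mathbf x/s)f(s)\,ds$. Here $f\ge0$ is smooth, has unit integral and is supported near $s=1$. The surface density is now smooth, and (A1)--(A4) hold with $Z$ empty and no struts. As $f$ concentrates at $s=1$, $\nu\to\nu^*$ in $C^1$ on compact subsets of $z>0$. The value $\gamma(\mathbf x_0)$ also converges, being an integral along a horizontal segment from the axis. So $\cH(\mathbf x_0)<0$ persists.

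On the disc $\sigma=j=0$. The jumps of $\nu_z$ and $\gamma_z$ in Eqs.(\ref{E1}) and (\ref{E2}) give $\epsilon+p_2\ge0$ and $p_2=\rho\nu_\rho(\epsilon+p_2)$. Since $\rho\nu_\rho\le1/4$ still holds on the plane,
\[
\epsilon-p_2=(1-2\rho\nu_\rho)(\epsilon+p_2)\ge0 .
\]
The dominant energy condition is therefore satisfied, although $\cH$ is negative in part of the vacuum region.

\section{Summary and Discussion}

We have found the teleparallel M\o ller densities of the Lewis-Papapetrou spacetimes for static and for zero angular momentum observers. For static observers, the corrected energy density depends on $\lambda$. At $\lambda=0$ it becomes negative outside a rapidly rotating Kerr black hole.

For the ZAMOs, the energy density is given by Eq.(\ref{H}) and does not depend on $\lambda$. Under the conditions (\ref{EC}) it is non-negative everywhere, for any number of black holes and discs. In the absence of struts, the enclosed energy is non-negative and increases to the ADM mass. In contrast to the constructions of [4,5], both the tetrad and the lapse are read off directly from the metric.

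These results concern a specified tetrad and time flow, and do not remove the frame dependence of gravitational energy. For the Killing flow $\partial_t$, we have proved positivity only for static solutions and for Kerr. Fluid interiors have $p_1+p_3\ne0$ and lie outside the Lewis-Papapetrou class. Whether a similar result holds inside rotating stars is left open.

\vspace{0.5cm}

{\bf References}

\begin{description}
\item{[1]} Misner, C.W., Thorne, K.S. and Wheeler, J.A.: \textit{Gravitation} (Freeman, 1973).
\item{[2]} M\o ller, C.: Mat. Fys. Skr. Dan. Vid. Selsk. \textbf{1}(1961), no. 10.
\item{[3]} Mikhail, F.I., Wanas, M.I., Hindawi, A. and Lashin, E.I.: Int. J. Theor. Phys. \textbf{32}(1993)1627.
\item{[4]} Nester, J.M.: Int. J. Mod. Phys. \textbf{A4}(1989)1755; Class. Quantum Grav. \textbf{8}(1991)L19.
\item{[5]} Nester, J.M. and Tung, R.-S.: \textit{Another positivity proof and gravitational energy localizations}, arXiv:gr-qc/9401002.
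\item{[6]} Brill, D.R.: Ann. Phys. (N.Y.) \textbf{7}(1959)466.
\item{[7]} Chru\'sciel, P.T.: \textit{Mass and angular-momentum inequalities for axi-symmetric initial data sets I}, arXiv:0710.3680.
\item{[8]} Maluf, J.W.: \textit{The teleparallel equivalent of general relativity}, arXiv:1303.3897.
\item{[9]} Katz, J., Lynden-Bell, D. and Bi\v{c}\'ak, J.: \textit{Gravitational energy in stationary spacetimes}, arXiv:gr-qc/0610052.
\item{[10]} Sharif, M. and Amir, M.J.: \textit{Teleparallel energy-momentum distribution of Lewis-Papapetrou spacetimes}, arXiv:gr-qc/0607077.
\item{[11]} Sharif, M. and Amir, M.J.: arXiv:0704.2099; arXiv:0704.0488.
\item{[12]} \textit{On torsion axial vector and gravitational energy in Lewis-Papapetrou space-time in the theory of teleparallel gravity}, arXiv:1912.06653.
\item{[13]} Han, Q., Khuri, M., Weinstein, G. and Xiong, J.: \textit{Kerr black hole uniqueness}, arXiv:2608.23325.
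\item{[14]} Han, Q., Khuri, M., Weinstein, G. and Xiong, J.: \textit{Electrovacuum black hole uniqueness}, arXiv:2609.11140.
\item{[15]} Bardeen, J.M., Press, W.H. and Teukolsky, S.A.: Astrophys. J. \textbf{178}(1972)347.
\item{[16]} Gourgoulhon, E.: \textit{An introduction to the theory of rotating relativistic stars}, arXiv:1003.5015.
\item{[17]} Stephani, H., Kramer, D., MacCallum, M., Hoenselaers, C. and Herlt, E.: \textit{Exact Solutions of Einstein's Field Equations} (Cambridge University Press, 2003), Chapter 19.
\item{[18]} Neugebauer, G. and Meinel, R.: Phys. Rev. Lett. \textbf{75}(1995)3046.
\item{[19]} Gilbarg, D. and Trudinger, N.S.: \textit{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\item{[20]} Sneddon, I.N.: \textit{Mixed Boundary Value Problems in Potential Theory} (North-Holland, 1966).
\end{description}
\end{document}
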